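\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\up}{{\upharpoonright}}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[An Easton theorem for Kurepa spectra]{An Easton theorem for the spectra of cardinalities of branches of Kurepa trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sets of cardinalities of branches of $\kappa$-Kurepa trees for all successor and all strongly inaccessible cardinals $\kappa$ at once. Under the Singular Cardinal Hypothesis these sets and the continuum function obey four simple rules. We show that every pattern obeying the rules can be forced, using inaccessible cardinals only to leave out the value $\kappa^+$.
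\end{abstract}

\maketitle

\section{Introduction}

For a regular uncountable cardinal $\kappa$, a $\kappa$-Kurepa tree is a tree of height $\kappa$ with levels of size less than $\kappa$ and more than $\kappa$ cofinal branches. Let
\[ \Sp_\kappa=\{\lambda:\ \text{some $\kappa$-Kurepa tree has exactly $\lambda$ cofinal branches}\}. \]
We ask which patterns these sets can form as $\kappa$ varies, and how they are tied to the continuum function.

The case $\kappa=\omega_1$ is settled. Silver \cite{Si} showed that $\Sp_{\omega_1}$ can be empty, and Jin and Shelah \cite{JS} that it can be $\{\omega_3\}$ while $2^{\omega_1}=\omega_4$. Po\'or \cite{Po} realized every set of cardinals above $\omega_1$ which is closed under suprema of at most $\omega_1$ elements, and which contains $\mu^+$ along with each member $\mu$ of cofinality at most $\omega_1$. Po\'or and Shelah \cite{PS} removed the second requirement, and so characterized $\Sp_{\omega_1}$. They also proved that an inaccessible is needed to leave out $\omega_2$. For larger $\kappa$ only particular spectra seem to be known; see Hayut and M\"uller \cite{HM} for inaccessible $\kappa$.

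The characterization does not carry over verbatim. Every $\Sp_\kappa$ is closed under suprema of at most $\kappa$ elements. But under $CH$ the $\omega$-th power of an $\omega_2$-Kurepa tree is again an $\omega_2$-Kurepa tree, so $\aleph_\omega\in\Sp_{\omega_2}$ implies $\aleph_\omega^{\,\omega}\in\Sp_{\omega_2}$. Thus part of Po\'or's second requirement returns, to an extent that depends on the continuum function below $\kappa$. Definition \ref{adm} collects the rules.

Our main result, Theorem \ref{main}, says that there are no further rules, at a single $\kappa$ or between different ones. It prescribes $2^\rho$ for all regular $\rho$, together with $\Sp_\kappa$ for all successor $\kappa$ (including successors of singular cardinals) and all strongly inaccessible $\kappa$. For example, $\Sp_{\omega_2}$ can be $\{\aleph_3,\aleph_\omega\}$ if $2^\omega=\omega_2$, and consistently $\Sp_{\omega_n}=\{\aleph_\omega\}$ for all $n\geq1$. For $\kappa=\omega_1$ we recover the characterization in \cite{PS}, over ground models of $GCH$, with the value of the continuum now arbitrary. Weakly inaccessible cardinals that are not strong limits are not covered.

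\section{Preliminaries and notations}

As in Easton's theorem, ground models are countable and transitive and classes are definable. For forcing we refer to \cite{Je} and \cite{Cu}. We write $q\leq p$ if $q$ is stronger. A poset is $\kappa$-closed if decreasing sequences of length less than $\kappa$ have lower bounds. A function $f$ is regressive if $f(j)<j$ for $j>0$, and $f(0)=0$.

A $\kappa$-tree is a tree of height $\kappa$ with levels of size less than $\kappa$. We take its nodes to be ordinals below $\kappa$ when convenient. Branches are always cofinal, and $b(\delta)$ is the node of the branch $b$ on level $\delta$.

\begin{defn}
An Easton function is a nondecreasing function $F$ from the infinite regular cardinals to the cardinals with $\cf(F(\rho))>\rho$. Let $K_F$ consist of the successor cardinals, and of those regular uncountable limit cardinals $\kappa$ for which $F(\rho)<\kappa$ whenever $\rho<\kappa$. For $\kappa=\nu^+$ let $\theta(\kappa)$ be the least regular $\theta$ such that $\theta=\cf(\nu)$ or $F(\theta)\geq\kappa$. For limit $\kappa\in K_F$ let $\theta(\kappa)=\kappa$.
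\end{defn}

\begin{defn}\label{adm}
Let $F$ be an Easton function and $S=\langle S_\kappa:\kappa\in K_F\rangle$. The pair $(F,S)$ is \emph{admissible} if for every $\kappa\in K_F$:
\begin{enumerate}[(a)]
\item $S_\kappa$ is a set of cardinals in the interval $[\kappa^+,F(\kappa)]$;
\item $\sup X\in S_\kappa$ whenever $X\subseteq S_\kappa$ and $0<|X|\leq\kappa$;
\item if $\mu\in S_\kappa$ and $\cf(\mu)<\theta(\kappa)$, then $\mu^+\in S_\kappa$;
\item if $\kappa$ is a limit cardinal, then $F(\kappa)\in S_\kappa$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{nec}
Assume $SCH$, and let $F(\rho)=2^\rho$ and $S_\kappa=\Sp_\kappa$. Then $(F,S)$ is admissible.
\end{lemma}
\begin{proof}
Clause (a) is clear, and the tree $2^{<\kappa}$ gives (d). For (b), attach the $i$-th tree to the $i$-th node of a chain of length $\kappa$. For (c), let $T$ have exactly $\mu$ branches and let $\sigma=\cf(\mu)$. If $\kappa=\nu^+$, then $\sigma<\cf(\nu)$ and $2^\sigma\leq\nu$, so $\nu^\sigma=\nu$ by $SCH$. Otherwise $\kappa$ is inaccessible. In both cases the levelwise power $T^\sigma$ is a $\kappa$-tree. It has exactly $\mu^\sigma=\mu^+$ branches.
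\end{proof}

We will need a ground model with two incompactness properties. Remark \ref{meas} shows that something of this kind is necessary.

\begin{defn}
A model of $GCH$ is \emph{prepared} if the following hold for each regular uncountable $\sigma$.
\begin{enumerate}[(P1)]
\item There is a regressive function $g$ on a club $E\subseteq\sigma$ such that no fibre of $g$ is stationary in any $\gamma<\sigma$ of uncountable cofinality.
\item For $\alpha<\sigma^+$ there are a regressive $h_\alpha:\sigma\to\sigma$, a club $C_\alpha\subseteq\sigma$, and a continuous $\subseteq$-increasing sequence $\langle N^\alpha_j:j\in C_\alpha\rangle$ of sets of size less than $\sigma$ with union $\alpha$. Moreover, for every limit point $j$ of $C_\alpha$,
\begin{equation}\label{star}
(\forall\beta<j)(\exists i\in C_\alpha\cap j)\quad \{\xi\in N^\alpha_j:h_\xi(j)<\beta\}\subseteq N^\alpha_i .
\end{equation}
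\end{enumerate}
\end{defn}

The next lemma adapts arguments of Prikry \cite{Pr} and of Benda and Ketonen \cite{BK} on ultrafilters. The point is that the filter may lie outside $V$, while the function is found in $V$.

\begin{lemma}\label{filt}
Let $V$ be prepared and $\sigma$ regular. In an extension of $V$ with the same cofinalities, let $\F$ be a filter on $\mathcal P(\sigma)\cap V$ containing no bounded set.
\begin{enumerate}[(1)]
\item For every regular $\tau\leq\sigma$ there is $f:\sigma\to\tau$ in $V$ such that $\{i:f(i)\leq j\}\notin\F$ for all $j<\tau$.
\item For $\tau=\sigma$ such an $f$ can be chosen regressive.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\tau=\sigma$, take the identity. Otherwise take $E,g$ from (P1), let $E'=\{\delta\in E:\cf(\delta)=\tau\}$, and fix in $V$ increasing cofinal maps $\eta_\delta:\tau\to\delta$ for $\delta\in E'$.

Let $D$ be a fibre of $g\up E'$. We show by induction on $\gamma<\sigma$ that for all $\beta<\gamma$ the sets $\ran\eta_\delta$ ($\delta\in D\cap(\beta,\gamma]$) have pairwise disjoint final segments lying above $\beta$. Only limit $\gamma$ needs an argument. Take a club of $\gamma$ disjoint from $D$, and apply the hypothesis to the intervals into which it cuts $(\beta,\gamma)$. If $\gamma\in D$, shrink the segments so that they miss $\ran\eta_\gamma$. This is possible since $\ran\eta_\gamma\cap\delta$ is bounded in each $\delta\in D\cap\gamma$.

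So in $V$ there are functions $f_\delta:\sigma\to\tau$ ($\delta\in E'$) such that
\[ \delta<\delta'<\gamma,\quad g(\delta)=g(\delta'),\quad f_\delta(\gamma),f_{\delta'}(\gamma)\leq j<\tau\quad\Longrightarrow\quad\eta_\delta(j)\neq\eta_{\delta'}(j). \]
Suppose that for each $\delta$ some set $\{\gamma:f_\delta(\gamma)\leq j_\delta\}$ is in $\F$. The set $E'$ is stationary in the extension. By Fodor's lemma there are $\delta<\delta'$ with the same values of $g(\delta)$, $j_\delta$ and $\eta_\delta(j_\delta)$. The two corresponding members of $\F$ have bounded intersection, a contradiction.

(2) If $\sigma=\omega$, let $f(j+1)=j$. Otherwise assume that every regressive function in $V$ is bounded on a set in $\F$, and choose $\beta_\xi<\sigma$ with $\{j:h_\xi(j)<\beta_\xi\}\in\F$. There are $\beta<\sigma$ and $\alpha<\sigma^+$ such that $\beta_\xi=\beta$ for $\sigma$ many $\xi<\alpha$. Define a regressive $f\in V$ as follows. If $j>\beta$ is a limit point of $C_\alpha$, let $f(j)$ be the least $i$ given by \eqref{star}. If $j$ is not a limit point of $C_\alpha$, let $f(j)=\sup(C_\alpha\cap j)$. Let $f(j)=0$ otherwise.

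Take $i\in C_\alpha$ with $B=\{j:f(j)\leq i\}\in\F$, and take $\xi\in\alpha\setminus N^\alpha_i$ with $\beta_\xi=\beta$. Every large enough $j\in B$ is a limit point of $C_\alpha$ above $\beta$ with $\xi\in N^\alpha_j$. Some such $j$ satisfies $h_\xi(j)<\beta$. Then $\xi\in N^\alpha_{f(j)}\subseteq N^\alpha_i$, a contradiction.
\end{proof}

\section{The main result}

In this section we prove the following theorem. As in \cite{JS,Po,PS}, we add trees together with prescribed numbers of branches, by a version of Stewart's forcing, and count the branches of other trees by copying names. The decisive Lemma \ref{fusion} descends from Silver's splitting argument. It takes the place of the lemma in \cite{PS} that a branch of a Kurepa tree depends on finitely many generic branches. The use of a closed forcing defined over part of a Cohen extension goes back to Mitchell \cite{Mi}.

\begin{theorem}\label{main}
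Let $V_0$ be a model of $ZFC+GCH$. Let $\Gamma$ be a possibly empty class of pairwise disjoint intervals $(\kappa,\kappa^*)$, where $\kappa$ is regular uncountable and $\kappa^*>\kappa$ is inaccessible. Call their left endpoints \emph{marked}. There is a class forcing extension $V\models ZFC+GCH$ of $V_0$, in which the cardinals inside these intervals are collapsed and all other regular cardinals remain regular, with the following property.

Suppose that $(F,S)$ is admissible in $V$, and that $\kappa^+\in S_\kappa$ for every unmarked $\kappa\in K_F$. Then $V$ has a cofinality preserving class forcing extension in which
\[ 2^\rho=F(\rho)\ \text{ for all regular }\rho,\qquad \Sp_\kappa=S_\kappa\ \text{ for all }\kappa\in K_F. \]
\end{theorem}

\begin{cor}
Assume $GCH$.
\begin{enumerate}[(1)]
\item Every admissible pair with $\kappa^+\in S_\kappa$ for all $\kappa\in K_F$ is realized in a cofinality preserving extension.
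\item If there is a proper class of inaccessibles, then there is an extension $V$ such that every admissible pair of $V$ is realized in a cofinality preserving extension of $V$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1) take $\Gamma=\emptyset$. For (2) use the intervals $(\kappa_\alpha,\kappa_{\alpha+1})$, where $\kappa_0=\omega_1$, $\kappa_{\alpha+1}$ is the least inaccessible above $\kappa_\alpha$, and at limits $\kappa_\alpha$ is the least regular cardinal $\geq\sup_{\beta<\alpha}\kappa_\beta$. Then every regular uncountable cardinal of $V$ is marked.
\end{proof}

We begin by constructing $V$.

\begin{lemma}\label{prep}
There is a prepared extension $V$ of $V_0$, with cardinals as in Theorem \ref{main}, in which every marked $\kappa$ satisfies the following.
\begin{enumerate}
\item[(P3)] Each subset of $\kappa$ belongs to an inner model $V'$ which contains all sequences of ordinals of length less than $\kappa$, and for which $|\mathcal P(\kappa)\cap V'|=\kappa$. Moreover, every subset of $\kappa$ lies in a generic extension $V'[H]\subseteq V$ by a $\kappa$-closed poset whose size in $V$ is at most $\kappa$.
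\end{enumerate}
\end{lemma}
\begin{proof}
Call a regular uncountable cardinal a \emph{stage} if it is not inside an interval of $\Gamma$, and put $\kappa^*=\kappa^+$ for unmarked stages. We use the Easton support iteration which forces at stage $\kappa$ with $\mathbb E*\mathbb L_{\kappa^*}$, defined below. At that point $\kappa^{<\kappa}=\kappa$, and $\gamma^{<\kappa}<\kappa^*$ for all $\gamma<\kappa^*$.

The conditions of $\mathbb E$ are the regressive functions on closed bounded subsets of $\kappa\setminus\{0\}$ with no fibre stationary in an ordinal of uncountable cofinality. The order is end-extension. This poset is $\zeta$-strategically closed for each $\zeta<\kappa$: in her $i$-th move the second player adds a new largest point above $\zeta$ (the supremum of the earlier ones if $i$ is a limit) and gives it the value $i$. So $\mathbb E$ adds a witness to (P1).

For $\beta\leq\kappa^*$, a condition of $\mathbb L_\beta$ consists of a height $\delta<\kappa$, a set $a\in[\beta]^{<\kappa}$, and for each $\alpha\in a$:
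\begin{itemize}
\item a regressive function $h_\alpha$ on $\delta+1$, and a closed set $C_\alpha$ with maximum $\delta$;
\item a continuous $\subseteq$-increasing sequence $\langle N^\alpha_j:j\in C_\alpha\rangle$ with $N^\alpha_\delta=a\cap\alpha$, satisfying \eqref{star}.
\end{itemize}
A stronger condition may increase $\delta$ and $a$, and end-extends these objects. We can always pass to any $\delta'>\delta$ and $a'\supseteq a$, by extending each $h_\alpha$ with zeros, adding $\delta'$ to $C_\alpha$, and setting $N^\alpha_{\delta'}=a'\cap\alpha$. The same move shows that restriction to $a\cap\gamma$ is a projection of $\mathbb L_\beta$ onto $\mathbb L_\gamma$. It also shows that two conditions of equal height which agree on their common indices are compatible. Hence $\mathbb L_{\kappa^*}$ is $\kappa^*$-cc, by the $\Delta$-system lemma. It makes $\kappa^*$ the successor of $\kappa$ and adds a witness to (P2).

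To see that $\mathbb L_\beta$ is $\kappa$-closed, let $\langle p_i\rangle$ be decreasing, with heights $\delta_i$ and index sets $a_i$. If the heights are eventually constant, take the union. Otherwise let $j=\sup\delta_i$ and $a=\bigcup a_i$. Add $j$ to each $C_\alpha$, and put
\begin{equation}\label{lim}
N^\alpha_j=a\cap\alpha,\qquad h_\xi(j)=\delta_i\ \text{ for the least $i$ with }\xi\in a_i.
\end{equation}
For every $\beta'<j$, the set $\{\xi\in a:h_\xi(j)<\beta'\}$ is contained in some $a_i$. As $a_i\cap\alpha=N^\alpha_{\delta_i}$ for $\alpha\in a_i$, this gives \eqref{star}.

Next let $\gamma<\beta$ and let $H_{\gamma+1}$ be $\mathbb L_{\gamma+1}$-generic. We claim that in the quotient $\mathbb L_\beta/H_{\gamma+1}$, the dense set of conditions with $\gamma\in a$ is $\kappa$-closed. A short decreasing sequence of such conditions lies in the model before $H_{\gamma+1}$, and again we may assume that its heights are not eventually constant. Take $q\in H_{\gamma+1}$ of height above $j$ and below all their restrictions. Use \eqref{lim}, except that for $\xi\leq\gamma$ we copy $h_\xi(j)$ from $q$. By continuity, the restriction of the result to $\gamma+1$ is an initial part of $q$, so it belongs to $H_{\gamma+1}$. By \eqref{star} for $\gamma$ in $q$, the set $\{\xi\in a\cap\gamma:h_\xi(j)<\beta'\}$ is still contained in some $a_i$. So \eqref{star} holds as before, and the claim follows.

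The $\kappa$-th iterand has size $\kappa^*$, is $\kappa^*$-cc, and is $\zeta$-strategically closed for all $\zeta<\kappa$. The usual factoring arguments for Easton iterations (see \cite{Cu}) show that the stages remain regular, that $ZFC+GCH$ holds in the extension $V$, and that the part beyond stage $\kappa$ adds no $\kappa$-sequences. The witnesses to (P1) and (P2) therefore survive. For (P3), the chain condition puts each subset of $\kappa$ into the extension by some $H_\beta$ with $\beta<\kappa^*$. Let $V'$ be the extension by $H_{\gamma+1}$ for a large enough $\gamma<\kappa^*$. The cardinal $\kappa^*$ is inaccessible in $V'$, and the claim supplies the closed posets.
\end{proof}

From now on we work in $V$, with $(F,S)$ as in Theorem \ref{main}. We define the forcing for arbitrary systems of coordinates, since we will need to duplicate coordinates.

\begin{defn}
A \emph{frame} is a class of \emph{coordinates}. Each coordinate $x$ has a regular cardinal $\lev(x)$ as its level, and is a \emph{Cohen}, a \emph{tree} or a \emph{branch} coordinate. Tree and branch coordinates have levels in $K_F$. Each branch coordinate is \emph{attached} to a tree coordinate of the frame with the same level.

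The frame $I^*$ has $F(\rho)$ Cohen coordinates on each level $\rho$. For each $\kappa\in K_F$ and $\lambda\in S_\kappa$ it has one tree coordinate $y_{\kappa,\lambda}$ of level $\kappa$, with a set $X_{\kappa,\lambda}$ of $\lambda$ branch coordinates attached to it.

If $\kappa=\nu^+$ and $\theta(\kappa)<\cf(\nu)$, then $F(\theta(\kappa))\geq\kappa$, and we fix a set $A_\kappa\subseteq I^*$ of $\kappa$ Cohen coordinates of level $\theta(\kappa)$. Otherwise let $A_\kappa=\emptyset$. A \emph{$\rho$-frame} is a set frame with levels at most $\rho$ which contains the \emph{core} $\bigcup_{\eta\leq\rho}A_\eta$. A \emph{subframe} of a $\rho$-frame is a subset which is itself a $\rho$-frame.
\end{defn}

Below, $I$ is either $I^*$ or a $\rho$-frame for some $\rho$, and $I_{\leq\rho}$ is the set of its coordinates of level at most $\rho$. A \emph{Cohen condition} is a partial function from $\{(x,\alpha):x\text{ a Cohen coordinate},\ \alpha<\lev(x)\}$ to $2$, with fewer than $\rho$ entries on each level $\rho$. Let $\mathbb A_\kappa$ be the poset of Cohen conditions on $A_\kappa$. It has size at most $\kappa$, and for $\kappa=\nu^+$ its antichains have size less than $\nu$.

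\begin{defn}
For $\eta\in K_F$ define $\mathbb P_\eta(I)$ in $V^{\mathbb A_\eta}$. A condition is a function $p$ on fewer than $\eta$ tree and branch coordinates of level $\eta$, such that:
\begin{itemize}
\item for a tree coordinate $y$ we have $p(y)=(\delta^p_y,t^p_y)$, where $\delta^p_y<\eta$, and $t^p_y$ is a nonempty family of fewer than $\eta$ subsets of $\delta^p_y$, closed under initial segments;
\item if $x\in\dom p$ is attached to $y$, then $y\in\dom p$ and $p(x)\in t^p_y$.
\end{itemize}
Let $q\leq p$ if $\dom q\supseteq\dom p$ and, for all such $x,y\in\dom p$,
\[ \delta^q_y\geq\delta^p_y,\qquad \{a\cap\delta^p_y:a\in t^q_y\}=t^p_y,\qquad q(x)\cap\delta^p_y=p(x). \]
\end{defn}

Note that $q\leq p$ implies $t^p_y\subseteq t^q_y$, and that the height $\delta^p_y$ can be raised without changing anything else. The poset is $\eta$-closed. Indeed, a short decreasing sequence $\langle p_i\rangle$ has the \emph{canonical lower bound} $q$ given by
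\[ \delta^q_y=\sup_i\delta^{p_i}_y,\qquad q(x)=\bigcup_i p_i(x),\qquad t^q_y=\bigcup_i t^{p_i}_y\cup\{q(x):x\text{ attached to }y\}. \]

\begin{defn}
A condition $p\in\R(I)$ consists of a Cohen condition $c^p$ on $I$ and of $\mathbb A_\eta$-names $\dot p_\eta$ for elements of $\mathbb P_\eta(I)$. The levels on which $p$ is nontrivial must form a set which has bounded intersection with every inaccessible cardinal. Let $q\leq p$ if $c^q\supseteq c^p$ and $c^q\up A_\eta\Vdash\dot q_\eta\leq\dot p_\eta$ for all $\eta$.

For regular $\rho$ let $q\leq_\rho p$ if $q$ and $p$ agree on all levels $\leq\rho$, $c^q\supseteq c^p$, and the trivial condition of $\mathbb A_\eta$ forces $\dot q_\eta\leq\dot p_\eta$ for all $\eta>\rho$.
\end{defn}

Names forced to be equal are identified. Operations on $\mathbb P_\eta$, such as restriction to a set of coordinates, are performed inside the names. Where an operation fails to give a condition, the name denotes the trivial condition. The \emph{support} of $p$ is the set of coordinates that occur in $c^p$ or can occur in some $\dot p_\eta$. It has fewer than $\eta$ elements on each level $\eta$. The final model will be the extension by $\R(I^*)$.

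\begin{lemma}\label{meet}
Let $I$ be a $\kappa$-frame, and let $G\subseteq\R(I)$ be generic.
\begin{enumerate}[(1)]
\item If $Y$ is a subframe, $q\in\R(Y)$ and $q\leq p\up Y$, then $q$ and $p$ are compatible. Hence $G\up Y=G\cap\R(Y)$ is $\R(Y)$-generic.
\item If $Y_0,Y_1$ are subframes, then every set of ordinals in $V[G\up Y_0]\cap V[G\up Y_1]$ belongs to $V[G\up(Y_0\cap Y_1)]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), use $q$ on $Y$ and $p$ elsewhere. This is a condition because the families $t_y$ only grow.

For (2), let $Y=Y_0\cap Y_1$. Let $p\in G$ force $\dot z_0=\dot z_1$, where $\dot z_k$ is an $\R(Y_k)$-name for the given set $z$. We claim that $\alpha\in z$ iff some $q_0\leq p\up Y_0$ in $\R(Y_0)$ with $q_0\up Y\in G$ forces $\alpha\in\dot z_0$. One direction is clear. Suppose that there is such a $q_0$ but $\alpha\notin z$. Take $q_1\leq p\up Y_1$ in $G\up Y_1$ forcing $\alpha\notin\dot z_1$, and take $r\in\R(Y)$ below $q_0\up Y$ and $q_1\up Y$. Using $r$ on $Y$, $q_k$ on $Y_k\setminus Y$, and $p$ elsewhere, we get a common extension of $p,q_0,q_1$. This is a contradiction.
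\end{proof}

\begin{lemma}\label{easton}
Let $\rho$ be regular.
\begin{enumerate}[(1)]
\item $\R(I_{\leq\rho})$ is $\rho^+$-cc and has size at most $(|I_{\leq\rho}|+\rho)^{<\rho}$.
\item Every $\leq_\rho$-decreasing sequence of length at most $\rho$ has a $\leq_\rho$-lower bound.
\item Let $D$ be open and dense below $p$. There are $q\leq_\rho p$ and a maximal antichain below $p\up I_{\leq\rho}$ in $\R(I_{\leq\rho})$ such that $r\cup q^{>\rho}\in D$ for each of its members $r$. Here $q^{>\rho}$ is the part of $q$ on levels above $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Supports in $\R(I_{\leq\rho})$ have size less than $\rho$. A name $\dot p_\eta$ with given support is determined by fewer than $\eta$ antichains of $\mathbb A_\eta$. So at most $\rho^{<\rho}=\rho$ conditions have support inside a given set of size less than $\rho$. Two conditions that agree on the intersection of their supports are compatible, and the $\Delta$-system lemma applies.

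(2) Take the union of the Cohen conditions, and names for the canonical lower bounds.

(3) We build a $\leq_\rho$-decreasing sequence $\langle q_i\rangle$ starting with $p$, and an antichain $\langle r_i\rangle$, using (2) at limits. If $\{r_k:k<i\}$ is not maximal below $p\up I_{\leq\rho}$, pick $r$ witnessing this and $s\leq r\cup q_i^{>\rho}$ in $D$. Put $r_i=s\up I_{\leq\rho}$. Above $\rho$, let $q_{i+1}$ have the Cohen part of $s$, and let its name on level $\eta$ denote $\dot s_\eta$ if $\dot s_\eta\leq(\dot q_i)_\eta$, and $(\dot q_i)_\eta$ otherwise. Then $r_i\cup q_{i+1}^{>\rho}\leq s$. By (1) the construction stops before $\rho^+$, and we let $q$ be a lower bound.
\end{proof}

By (2), we can apply (3) to $\rho$ dense sets at once. So every $\rho$-sequence of ordinals in $V[G]$ lies in $V[G\up I_{\leq\rho}]$, and its range is covered by a set of size $\rho$ in $V$. It follows that $\R(I)$ preserves cofinalities. For $I=I^*$ these are the facts from which $ZFC$ is derived in the proof of Easton's theorem \cite[Ch.~15]{Je}. Counting nice names by (1) gives $2^\rho\leq F(\rho)$, and the Cohen coordinates give equality. We will often use one more consequence of (3):
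\begin{equation}\label{bound}
\begin{gathered}
\text{if $\rho<\kappa$ are regular and $p\Vdash\dot\alpha<\kappa$,}\\
\text{then there are $q\leq_\rho p$ and $\delta<\kappa$ with $q\Vdash\dot\alpha<\delta$.}
\end{gathered}
\end{equation}

Fix $\kappa\in K_F$ for the rest of the proof. All $\kappa$-trees and their branches appear in the extension by $\R(I^*_{\leq\kappa})$, so from now on we only consider $\kappa$-frames.

\begin{lemma}\label{exact}
$\R(I^*_{\leq\kappa})$ forces $S_\kappa\subseteq\Sp_\kappa$.
\end{lemma}
\begin{proof}
Let $\lambda\in S_\kappa$ and $y=y_{\kappa,\lambda}$. The generic filter gives a $\kappa$-tree $T$ whose $\alpha$-th level is a copy of $\{a\cap\alpha:a\in t^p_y\}$, for any $p$ in the filter with $\delta^p_y\geq\alpha$. Its branches correspond to the sets $B\subseteq\kappa$ such that $B\cap\alpha$ is on level $\alpha$ for all $\alpha$. At most $\kappa$ of these sets are bounded. Each $x\in X_{\kappa,\lambda}$ gives a branch $B_x=\bigcup p(x)$, and these are distinct by genericity. It suffices to show that there are no other unbounded ones.

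Suppose that $p_0$ forces $\dot B$ to be another one, and let $\delta_0=0$. By \eqref{bound}, choose $p_{n+1}\leq_\omega p_n$, and $\delta_{n+1}>\delta_n$ above all possible heights of $y$ in $p_n$, such that $p_{n+1}$ forces:
\begin{itemize}
\item $\dot B$ meets $[\delta_n,\delta_{n+1})$;
\item $\dot B\cap\delta_{n+1}\neq B_x\cap\delta_{n+1}$ for every $x\in X_{\kappa,\lambda}$ in the support of $p_n$.
\end{itemize}
Also raise the height of $y$ in $p_{n+1}$ to at least $\delta_{n+1}$. In the canonical lower bound $q$, the height of $y$ is $\delta=\sup\delta_n$. Each member of $t^q_y$ is bounded in $\delta$ or equals some $q(x)$. So $q$ forces that $\dot B\cap\delta$ is not on level $\delta$, a contradiction.
\end{proof}

To prove the reverse inclusion we duplicate coordinates. Let $e:J\to I$ be a map of $\kappa$-frames which preserves levels, kinds and attachment. Assume that each point of the core has itself as its only preimage, and that each $x\in I$ has fewer than $\lev(x)$ preimages. For $p\in\R(I)$ let $e^*p\in\R(J)$ be the condition which has at $x$ the entry that $p$ has at $e(x)$. The map $e^*$ preserves $\leq$ and each $\leq_\rho$. If $\iota$ embeds $I$ onto a subframe of $J$ and $e\circ\iota$ is the identity, then $\iota$ acts on conditions and names, and $e^*p\leq\iota(p)$.

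The next lemma is a form of the familiar fact that productively $\kappa$-cc forcing adds no branches to $\kappa$-trees.

\begin{lemma}\label{low}
Let $Y$ be a subframe of $I$, and suppose that $I\setminus Y\subseteq I_{\leq\rho}$ for some regular $\rho<\kappa$. If $U\in V[G\up Y]$ is a $\kappa$-tree, then all its branches in $V[G]$ lie in $V[G\up Y]$.
\end{lemma}
\begin{proof}
Let $p$ force that $\dot b$ is a counterexample. Let $J$ consist of two copies of $I$ glued along $Y$, with the natural map $e:J\to I$. By Lemma \ref{meet}(2), $e^*p$ forces that the two copies of $\dot b$ are different. By \eqref{bound}, some $q\leq_\rho e^*p$ forces that they differ on a fixed level $\delta$. Since $q$ agrees with $e^*p$ on all duplicated coordinates, $q=e^*p'$ for some $p'\leq p$. If $p''\leq p'$ decides $\dot b(\delta)$, then $e^*p''\leq q$ forces that the copies agree on level $\delta$, a contradiction.
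\end{proof}

In the next lemma we allow a Cohen coordinate of level $\kappa$ to carry an arbitrary $\kappa$-closed poset of $V$ in place of Cohen forcing. This does not affect Lemma \ref{meet}, or Lemma \ref{easton} for $\rho<\kappa$. So \eqref{bound} still holds and $\kappa$ remains regular.

\begin{lemma}\label{fusion}
Let $\kappa=\nu^+$, let $\tau<\kappa$ be regular, and let $\langle Y_j:j<\tau\rangle$ be an increasing sequence of subframes of $I$. For $x\in I$ let $n(x)$ be the least $j$ with $x\in Y_j$. If there is none, put $n(x)=\tau$ and call $x$ \emph{loose}. Let $k_i\geq2$ $(i<\tau)$ be cardinals, and let $W_j=\prod_{i<j}k_i$ for $j\leq\tau$. All these objects are taken in $V$. Assume:
\begin{enumerate}[(i)]
\item $|W_j|<\kappa$ for $j<\tau$, and $|W_{n(x)}|<\lev(x)$ if $x$ is not loose;
\item loose coordinates have level $\kappa$, and loose branch coordinates are attached to loose tree coordinates;
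\item either $|W_\tau|\geq\kappa$, or else $\tau=\theta(\kappa)<\cf(\nu)$, each $k_i$ is $2$, and $I\setminus Y_0$ consists of branch coordinates of level $\kappa$, none of them loose.
\end{enumerate}
If $U\in V[G\up Y_0]$ is a $\kappa$-tree, then each of its branches in $V[G]$ lies in $V[G\up Y_j]$ for some $j<\tau$.
\end{lemma}
\begin{proof}
Let $\dot U$ be an $\R(Y_0)$-name for $U$, and let $p$ force that $\dot U$ is a $\kappa$-tree and $\dot b$ is a counterexample. For $j\leq\tau$ and $u\in W_j$ put
\[ \iota_u(x)=(x,\,u\up\min\{j,n(x)\}),\qquad I^u=\iota_u[I],\qquad J_j=\bigcup_{u\in W_j}I^u. \]
We identify $(x,\emptyset)$ with $x$, and make $J_j$ a frame by requiring each $\iota_u$ to be an embedding. This is well defined, as $n(y)\leq n(x)$ when $x$ is attached to $y$. Write $\dot b_u=\iota_u(\dot b)$, and note that $\iota_u$ fixes $\dot U$. Truncation gives maps $e_{ij}:J_j\to J_i$ for $i<j$. By (i) and (ii), $e_{ij}^*$ is defined when $j<\tau$. For $j=\tau$ it is defined on the part of a condition that is not loose.

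We construct $q_j\in\R(J_j)$ and $\delta_j<\kappa$ for $j<\tau$, with $q_0=p$ and $q_j\leq_\tau e_{ij}^*q_i$ for $i<j$, such that
\begin{equation}\label{split}
q_{j+1}\Vdash\dot b_u(\delta_j)\neq\dot b_{u'}(\delta_j)\quad\text{whenever }u\neq u'\in W_{j+1},\ u\up j=u'\up j.
\end{equation}
At limits use Lemma \ref{easton}(2). At a successor step, such a pair $u,u'$ satisfies $I^u\cap I^{u'}=\iota_u[Y_j]$. The condition $e_{j,j+1}^*q_j$ extends $\iota_u(p)$ and $\iota_{u'}(p)$, so it forces $\dot b_u\neq\dot b_{u'}$ by Lemma \ref{meet}(2). There are fewer than $\kappa$ pairs, so the levels at which they split are forced to be bounded in $\kappa$. Now \eqref{bound} with $\rho=\tau$ gives $q_{j+1}$ and $\delta_j$.

Let $\delta=\sup_j\delta_j<\kappa$ and $J=J_\tau$. Pull back to $J$ the parts of the $q_j$ that are not loose, and let $q$ be a $\leq_\tau$-lower bound. Let $H\subseteq\R(J)$ be generic with $q\in H$. We will find $\kappa$ different nodes on level $\delta$ of $\dot U[H\up Y_0]$. This is a contradiction, since $\kappa$ is still a cardinal in $V[H]$.

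Suppose first that $|W_\tau|\geq\kappa$. For $f\in W_\tau$, move the loose part of $q_j\up I^{f\up j}$ to $I^f$. These conditions decrease with $j$; let $q^f$ be a lower bound on the loose coordinates of $I^f$. The loose parts of different $I^f$ are disjoint, and a condition mentions fewer than $\kappa$ of them. By (ii) and genericity, $q^f\in H$ for at least $\kappa$ many $f$. Let $f\neq f'$ be two of these, differing first at $j$, and let $u=f\up(j+1)$, $u'=f'\up(j+1)$. Truncation is an isomorphism of $I^f\cup I^{f'}$ onto $I^u\cup I^{u'}$. It carries $H\up(I^f\cup I^{f'})$ to a generic filter containing $q_{j+1}\up(I^u\cup I^{u'})$. This restriction already forces \eqref{split} for $u,u'$. So $\dot b_f[H]$ and $\dot b_{f'}[H]$ are branches which differ on level $\delta$, as required.

In the second case of (iii) we use instead the $\kappa$ Cohen functions $f\in2^\tau$ added on $A_\kappa$. They lie in $M=V[H\up A_\kappa]$, and their proper initial segments lie in $V$. So the same formula defines embeddings $\iota_f:I\to J$ in $M$. We must check that these still produce generic filters.

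Let $I^-$ be $I$ without its tree and branch coordinates of level $\kappa$. Let $L\in V$ be a frame obtained from $I^-$ by adding such coordinates. Forcing with $\R(L)$ amounts to forcing with $\R(I^-)$ and then with $\mathbb P_\kappa(L)$ as computed in $M$. Suppose that $\varphi\in M$ embeds $L$ into $J$ and is the identity on $I^-$. Then $\varphi$ induces, in $M$, a complete embedding of $\mathbb P_\kappa(L)$ into $\mathbb P_\kappa(J)$. Thus $H$ pulls back along $\varphi$ to a $V$-generic filter on $\R(L)$.

Taking $L=I$ and $\varphi=\iota_f$, we obtain a branch $b_f$ of $\dot U[H\up Y_0]$. For $f\neq f'$ define $j,u,u'$ as above. Take $L=I^u\cup I^{u'}$, which is in $V$, and let $\varphi$ be its isomorphism onto $\iota_f[I]\cup\iota_{f'}[I]$. The resulting filter contains $q_{j+1}\up L$, so $b_f(\delta)\neq b_{f'}(\delta)$ by \eqref{split}. Again we have $\kappa$ nodes on level $\delta$.
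\end{proof}

For $\tau=\cf(\nu)$ we make the following \emph{standard choice} of the $k_i$. If $\nu$ is regular, let $k_i=2$. If $\nu$ is singular, fix an increasing continuous sequence of cardinals $\langle\nu_i:i<\tau\rangle$ with limit $\nu$ and $\nu_0>\tau$, and let $k_i=\nu_i$; then $|W_j|\leq\nu_j^+$. In both cases $|W_j|<\kappa\leq|W_\tau|$ for all $j<\tau$.

\begin{lemma}\label{three}
Let $\kappa=\nu^+$, let $Y$ be a subframe of $I$, and let $b\in V[G]$ be a branch of a $\kappa$-tree $U\in V[G\up Y]$.
\begin{enumerate}[(1)]
\item Suppose that all coordinates of $I\setminus Y$ have level $\kappa$, and none is attached to a member of $Y$. Then $b\in V[G\up Y]$. Here Cohen coordinates of level $\kappa$ may carry arbitrary $\kappa$-closed posets.
\item Suppose that all coordinates of $I\setminus Y$ have level less than $\kappa$. Then $b\in V[G\up Y]$.
\item Suppose that $I\setminus Y$ consists of branch coordinates of level $\kappa$. Let it be partitioned in $V$ into sets $X_i$ $(i<\sigma)$, where $\sigma$ is regular and $\theta(\kappa)\leq\sigma\leq\kappa$. Then $b\in V[G\up(Y\cup\bigcup_{i<i_0}X_i)]$ for some $i_0<\sigma$.
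\end{enumerate}
\end{lemma}
\begin{proof}
(1) Apply Lemma \ref{fusion} with the standard choice and $Y_j=Y$ for all $j$.

(2) If $\nu$ is regular, this is Lemma \ref{low}. Let $\nu$ be singular and $\tau=\cf(\nu)$. Every regular cardinal between $\nu_0$ and $\nu$ lies in some interval $(\nu_j,\nu_{j+1}]$. For $B\subseteq\tau$ in $V$ let
\[ Y^B=Y\cup\{x\in I:\ \lev(x)\leq\nu_0,\text{ or }\nu_j<\lev(x)\leq\nu_{j+1}\text{ for some }j\in B\}. \]
By Lemma \ref{meet}(2), $\F=\{B:b\in V[G\up Y^B]\}$ is a filter, possibly improper. If it contains a bounded set, we are done by Lemma \ref{low}. Otherwise Lemma \ref{filt}(2) gives a regressive $f\in V$ such that no $B_i=\{j:f(j)\leq i\}$ is in $\F$. Put $Y_i=Y^{B_i}$. No coordinate is loose. If $x\notin Y_0$ has its level in $(\nu_j,\nu_{j+1}]$, then $n(x)=f(j)<j$, so
\[ |W_{n(x)}|\leq\nu_{f(j)}^+\leq\nu_j<\lev(x). \]
Lemma \ref{fusion} with the standard choice now gives $B_i\in\F$ for some $i$, a contradiction.

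(3) For $B\subseteq\sigma$ in $V$ let $Y^B=Y\cup\bigcup_{i\in B}X_i$, and define $\F$ as before. If $\F$ contains no bounded set, apply Lemma \ref{filt}(1) with $\tau=\theta(\kappa)$. We get $f\in V$ such that no $B_j=\{i:f(i)\leq j\}$ is in $\F$. This contradicts Lemma \ref{fusion} for $Y_j=Y^{B_j}$. Here we use the standard choice if $\tau=\cf(\nu)$, and the second case of (iii) if $\tau<\cf(\nu)$.
\end{proof}

Part (1) does not need $V$ to be prepared, and it uses $GCH$ only in the form $\rho^{<\rho}=\rho$ for regular $\rho<\kappa$. So it also holds over the models $V'$ of (P3). For limit $\kappa$ the following lemma replaces Lemma \ref{three}; compare part (1) with \cite[Section 2]{HM}.

\begin{lemma}\label{inacc}
Let $\kappa$ be a limit cardinal and let $G\subseteq\R(I^*_{\leq\kappa})$ be generic. Let $Z$ be a subframe of size $\kappa$ containing all coordinates of level less than $\kappa$. Let $Y$ be a subframe obtained from $Z$ by adding branch coordinates. Suppose that the $\kappa$-tree $U\in V[G\up Z]$ has fewer than $F(\kappa)$ branches in $V[G]$.
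\begin{enumerate}[(1)]
\item Forcing over $V[G\up Y]$ with a $\kappa$-closed $\mathbb H\in V$ of size at most $\kappa$ adds no branch to $U$.
\item If $Y\setminus Z$ is partitioned in $V$ into sets $X_i$ $(i<\kappa)$, then each branch of $U$ in $V[G\up Y]$ lies in $V[G\up(Z\cup\bigcup_{i<i_0}X_i)]$ for some $i_0<\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\hat Z$ be $Z$ together with all branch coordinates attached to its members. The Cohen coordinates outside $Z$ give $F(\kappa)$ functions $f\in2^\kappa$, any two of which are mutually Cohen generic over $V[G\up\hat Z]$.

(1) Suppose that some condition forces a new branch. Below it $\mathbb H$ is atomless, $\kappa$-closed and of size $\kappa$, hence equivalent in $V$ to Cohen forcing at $\kappa$. So each $f$ yields a branch outside $V[G\up Y]$. These branches are distinct by mutual genericity, a contradiction.

(2) Let $b$ be a counterexample. By the $\kappa^+$-cc, it has an $\R(Z\cup D)$-name $\dot b$ for some $D\subseteq Y\setminus Z$ of size $\kappa$. Some $p\in G\up(Z\cup D)$ forces that $\dot b$ is a branch lying in none of the extensions by $Z\cup(D\cap\bigcup_{i<i_0}X_i)$. Moving the support of $p$ from $D$ into $Z$, we may assume $p\in\R(Z)$. For $x\in D\cap X_i$ and $s\in2^i$, choose distinct coordinates $x_s\in\hat Z\setminus Z$ attached to the same tree as $x$. Only $\kappa$ coordinates are needed, so this is possible. Let $\varphi_f$ be the identity on $Z$ and send $x\in D\cap X_i$ to $x_{f\up i}$.

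The restrictions of $\varphi_f$ to sets of size less than $\kappa$ are in $V$. So in $V[f]$ it induces a complete embedding of $\R(Z\cup D)$ into $\R(\hat Z)$ fixing $p$. As $G\up\hat Z$ is generic over $V[f]$, the name $\dot b$ yields a branch $b_f$. Suppose that $f$ and $f'$ first differ at $j$. Then $\varphi_f$ and $\varphi_{f'}$ together embed the frame consisting of two copies of $Z\cup D$ glued along $Z\cup(D\cap\bigcup_{i\leq j}X_i)$. In the same way we get a $V$-generic filter for that frame, and Lemma \ref{meet}(2) gives $b_f\neq b_{f'}$. So $U$ has $F(\kappa)$ branches, a contradiction.
\end{proof}

Together with Lemma \ref{exact}, the next lemma completes the proof of Theorem \ref{main}.

\begin{lemma}
Let $G\subseteq\R(I^*_{\leq\kappa})$ be generic, and let $U$ be a $\kappa$-tree with exactly $\chi>\kappa$ branches in $V[G]$. Then $\chi\in S_\kappa$.
\end{lemma}
\begin{proof}
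By the $\kappa^+$-cc, $U\in V[G\up Z]$ for a subframe $Z$ of size $\kappa$. If $\kappa$ is a limit cardinal, we may assume that $Z$ contains all coordinates of lower level, and by (d) that $\chi<F(\kappa)$. Let
\[ \Lambda=\{\lambda\in S_\kappa:y_{\kappa,\lambda}\in Z\},\qquad \Lambda_0=\{\lambda\in\Lambda:\lambda\leq\chi\}, \]
\[ Y=Z\cup\bigcup_{\lambda\in\Lambda}X_{\kappa,\lambda},\qquad Y_0=Z\cup\bigcup_{\lambda\in\Lambda_0}X_{\kappa,\lambda}. \]

First we show that all branches of $U$ lie in $V[G\up Y]$. For successor $\kappa$, apply Lemma \ref{three}(2) to the union of $Y$ with the coordinates of level $\kappa$, and then apply Lemma \ref{three}(1). For limit $\kappa$, a name for a branch involves at most $\kappa$ coordinates outside $Y$. These, with the tree coordinates they are attached to, contribute a $\kappa$-closed factor of size at most $\kappa$. So Lemma \ref{inacc}(1) applies.

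Next we show that all branches lie in $V[G\up Y_0]$. Otherwise there are $D\subseteq Y\setminus Y_0$ of size at most $\kappa$, an $\R(Y_0\cup D)$-name $\dot b$, and $p\in G\up(Y_0\cup D)$ forcing that $\dot b$ is a branch outside the extension by $Y_0$. Each $X_{\kappa,\lambda}$ meeting $D$ has size greater than $\chi$. So in $V$ there are embeddings $\pi_\xi:Y_0\cup D\to Y$ ($\xi<\chi^+$) which are the identity on $Y_0$, with the sets $\pi_\xi[D]$ pairwise disjoint. By Lemma \ref{meet}(1), a condition below $p\up Y_0$ is compatible with $\pi_\xi(p)$ whenever its support misses $\pi_\xi[D]$. By genericity, $\pi_\xi(p)\in G$ for $\chi^+$ many $\xi$. The corresponding branches $\pi_\xi(\dot b)[G]$ are distinct by Lemma \ref{meet}(2). This contradicts the choice of $\chi$.

\emph{Case 1: $\Lambda_0\neq\emptyset$.} Let $\mu=\sup\Lambda_0$. Then $\mu\in S_\kappa$ by (b), and $|Y_0|=\mu\leq\chi$. Counting nice names gives $\chi\leq(\mu^\kappa)^V$. If $\cf(\mu)>\kappa$, then $\chi=\mu$. If $\cf(\mu)<\theta(\kappa)$, then $\chi\in\{\mu,\mu^+\}\subseteq S_\kappa$ by (c).

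There remains the possibility that $\sigma=\cf(\mu)$ satisfies $\theta(\kappa)\leq\sigma\leq\kappa$. Partition $Y_0\setminus Z$ into $\sigma$ sets $X_i$ of size less than $\mu$. By Lemma \ref{three}(3) or Lemma \ref{inacc}(2), each branch lies in one of the $\sigma$ models $V[G\up(Z\cup\bigcup_{i<i_0}X_i)]$. Since $\mu$ is a strong limit in $V$, each of these models contains fewer than $\mu$ subsets of $\kappa$. So $\chi=\mu\in S_\kappa$.

\emph{Case 2: $\Lambda_0=\emptyset$.} All branches lie in $V[G\up Z]$, and $|\R(Z)|\leq\kappa$. So $\chi=\kappa^+$, and we are done if $\kappa$ is unmarked. Suppose that $\kappa$ is marked. After renaming coordinates, a single subset of $\kappa$ codes the frame $Z$ with its core, the poset $\R(Z)$, and a name for $U$. Take $V'$ from (P3) containing this subset. The model $V'$ computes $\R(Z)$ correctly, and $U\in V'[G\up Z]$.

Let $b$ be a branch of $U$. A nice name for $b$ is coded by a subset of $\kappa$, so $b\in V'[H][G\up Z]$, where $H$ is generic for a poset $\mathbb H$ as in (P3). As $G\up Z$ is generic over $V$, the filter $H\times G\up Z$ is generic over $V'$. We claim that $b\in V'[G\up Z]$. For successor $\kappa$ this is Lemma \ref{three}(1), applied over $V'$ to $Z$ with one more coordinate, carrying $\mathbb H$. For limit $\kappa$, suppose that some condition of $\mathbb H$ forces over $V'[G\up Z]$ that $\dot b$ is a new branch. No extension of this condition decides all of $\dot b$. So it also forces a new branch over $V[G\up Z]$, contrary to Lemma \ref{inacc}(1).

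Thus every branch has a nice $\R(Z)$-name in $V'$. By (P3) there are only $\kappa$ such names. This contradicts $\chi>\kappa$.
\end{proof}

\begin{rem}\label{meas}
Property (P1) rules out Mahlo cardinals, and some loss of large cardinals cannot be avoided. Let $D$ be a normal measure on $\sigma$, let $\nu>\sigma$ be a strong limit of cofinality $\omega$, and let $\kappa=\nu^+$. Suppose that a $\kappa$-tree $T$ has $\mu>\kappa$ branches, where $\cf(\mu)=\sigma$. Every function from $\sigma$ to $\nu$ is bounded modulo $D$, so the levelwise ultrapower $T^\sigma/D$ is a $\kappa$-tree. It has at least $|\mu^\sigma/D|>\mu$ branches. So $\mu$ is not the maximum of $\Sp_\kappa$, although Definition \ref{adm} allows this.
\end{rem}

\begin{question}
Which sets can be $\Sp_\kappa$ when $\kappa$ is weakly inaccessible but not a strong limit? What replaces Definition \ref{adm} when $SCH$ fails?
\end{question}

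\end{document}
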